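# Obstructions to mixed Hodge formality from the Bianchi identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magalhães proved that a mixed Hodge diagram of associative, commutative or Lie algebras is formal if a sequence of classes in Deligne–Beilinson operadic cohomology vanishes. We give a short proof that uses no homotopy transfer and never composes homotopies. It solves one Maurer–Cartan equation, order by order, in an ordinary dg Lie algebra. We also show that every obstruction class is independent of choices, so that the vanishing of the classes is necessary as well as sufficient.

## 1. Introduction

Let $\Bbbk\subset\mathbb R$ be a field and let $\mathcal P$ be $Ass$, $Com$ or $Lie$. The following is the main theorem of [M1]. Its terms are recalled in §2.

**Theorem A** (Magalhães [M1, Theorem 4.17]). *Let $A$ be a $\mathcal P$-mixed Hodge diagram with cohomology $H$. There are successively defined classes*
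$$\theta_n\in \mathcal PH_{\mathrm{DB}}^{n,2-n}(H),\qquad n\ge3,$$
*such that $A$ is formal if all of them vanish.*

Here "successively defined" means that $\theta_n$ is defined once the earlier classes vanish.

**Previous work.** For a single algebra, such obstructions go back to Halperin–Stasheff [HS] and Kadeishvili [K]; see also Saleh [S]. To my knowledge, the only proof of Theorem A is the one in [M1], which the sequel [M2] quotes. That proof uses:

- homotopy transfer for diagrams and inversion of $\infty$-morphisms;
- convolution $L_\infty$-algebras, Deligne–Hinich spaces and Dupont's contraction;
- horn fillers in Getzler's Kan complex, to compose homotopy commutative morphisms, with arity estimates to compose infinitely many;
- a spectral sequence argument for the bar and cobar constructions of a diagram;
- a reduction to diagrams of length one.

Independence of choices is proved there for $\theta_3$, and for $\theta_4$ under extra hypotheses [M1, Proposition 4.18]. Both papers caution that a later nonzero class does not a priori imply non-formality.

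**What is new.** First, the proof of Theorem A in §3 uses none of the tools listed above and no result of [M1]. Its inputs are the classical bar–cobar construction, applied only to $H$, and Deligne's splitting. Second, §4 proves the following complement, which is not needed for Theorem A.

**Theorem B.** *Each $\theta_n$, when defined, is independent of all choices and invariant under quasi-isomorphisms. Hence $A$ is formal if and only if all the $\theta_n$ vanish.*

For single algebras, complete obstruction criteria of this kind are known; see Emprin [E]. In §5 we check that our classes are those of [M1].

**The idea.** We keep the bar construction of $H$ fixed and look for twisting morphisms from it to the algebras of $A$, joined by polynomial homotopies. Together these form one Maurer–Cartan element. We grade its components by
$$\text{order}=\text{arity}+\text{degree in }dt.$$
With this grading, maps and homotopies are constructed by the same induction, and the leading error is a Deligne–Beilinson cocycle.

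The separate ingredients are classical. Building a twisting morphism by induction on arity is Kadeishvili's method [K]. Lemma 1 is a standard type of argument in deformation theory (compare [Sch]). The Lie algebra is a Thom–Whitney construction [N]. The last step is a variant of Cirici's mapping path construction [C].

## 2. Definitions and classical inputs

"Algebra" means dg $\mathcal P$-algebra, without unit as in [M1]. Differentials have degree $1$. We put $\Lambda=\Bbbk[t,dt]$, with trivial filtrations; evaluation at a value of $t$ sets $dt=0$. Expressions such as $W_wF^p$ denote intersections.

### Diagrams

We use the definitions of [M1]. A *mixed Hodge diagram* of length $s\geq1$ is a zigzag of algebras
$$A_0\longrightarrow A_1\longleftarrow A_2\longrightarrow\cdots\ A_s .$$
Its arrows $u:i\to j$ go from even vertices to their odd neighbours. The algebra $A_0$ is over $\Bbbk$ and the others are over $\mathbb C$. Each $A_i$ has an increasing multiplicative filtration $W$, and $A_s$ also has a decreasing one, $F$. The comparison maps $\varphi_u$ preserve $W$ and are quasi-isomorphisms on $\mathrm{Gr}^W$, after complexifying $A_0$. The axioms are:

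- **(H1)** $W$ is exhaustive and bounded below in each degree, $F$ is finite in each degree, and $H(A_0)$ has finite type.
- **(H2)** $d(W_wF^pA_s)=W_wF^pA_s\cap dA_s$, and $d$ is strict on $(\mathrm{Gr}^W_wA_s,F)$ and on $(\mathrm{Gr}_F^pA_s,W)$.
- **(H3)** $F$ induces on each $H^n(\mathrm{Gr}^W_wA_0)$ a pure Hodge structure of weight $w$.

To accommodate bar–cobar resolutions, [M1] defines formality in the larger category of *strict $\mathbb N$-filtered* diagrams. These carry a further exhaustive multiplicative filtration $0=L_0\subset L_1\subset\cdots$. The conditions above are imposed on each diagram of complexes $L_lA$. In addition, the maps $H(L_lA_i)\to H(A_i)$ are injective, and in each degree of the cohomology $W_w=0$ for $w\ll0$ and $F^p=0$ for $p\gg0$.

We prove the theorems for all such diagrams. An ordinary diagram is the case $L_1A=A$, in which $L$ can be ignored until Step 4.

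Morphisms are vertexwise algebra maps that preserve all filtrations and commute strictly with the $\varphi_u$. A *quasi-isomorphism* is a morphism inducing isomorphisms on the cohomology of every $L_l$. We write $H=H(A_0)$ and use the comparison maps to identify $H(A_i)$ with $H_{\mathbb C}$ for $i>0$. Thus $H$ is a constant diagram. The diagram $A$ is *formal* if a zigzag of quasi-isomorphisms joins it to $H$.

As usual, the graded spaces $L_lH$ are taken to be bounded below; bounded above works equally well. Some such convention is implicit in [M1], where tensor products of mixed Hodge complexes again satisfy (H1). We use it only for that purpose, in Step 4.

From Hodge theory we use Deligne's results [D; PS, §3.1]. Mixed Hodge structures form an abelian tensor category whose morphisms are strict. Their complexifications have a functorial bigrading $I^{p,q}$ that splits $W$ and $F$. Each $L_lH$ is a graded mixed Hodge structure. Conversely, a complex of mixed Hodge structures, viewed as a constant diagram, satisfies (H1)–(H3).

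### The bar construction

Let $C=\bigoplus_{n\ge1}C_n$ be the bar construction of $H$. It is the cofree conilpotent coassociative, Lie or cocommutative coalgebra on $H[1]$, for $\mathcal P=Ass,Com,Lie$ respectively. Its differential $b:C_n\to C_{n-1}$ comes from the product of $H$. We call $n$ the *arity*. Let $M=\mathcal P(C[-1])$ be the cobar construction of $C$. Both $C$ and $M$ carry the tensor product filtrations induced from $H$.

We use two textbook facts [GK; LV, Chapters 6, 7 and 11].

- **(B1)** For every algebra $X$, the space $\mathrm{Hom}(C,X)$ is a dg Lie algebra, naturally in $X$. Its bracket is convolution and adds arities. Its differential is $d+\partial$, where $df=d_Xf$ and $\partial f=-(-1)^{|f|}fb$. Restriction to generators identifies algebra maps $M\to X$ with Maurer–Cartan elements. The counit $\varepsilon:M\to H$ corresponds to the projection $e:C\to C_1\to H$, of degree $1$.
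- **(B2)** We have $M=\bigoplus_{n\ge1}K(n)\otimes_{S_n}H^{\otimes n}$, where $K$ is the Koszul complex of $\mathcal P$. The differential is that of $K$ plus a term, built from the product of $H$, that lowers $n$. Each $K(n)$ is finite dimensional, $K(1)=\Bbbk$, and $K(n)$ is acyclic for $n\geq2$.

### Deligne–Beilinson cohomology

The operadic cochain complex of $H$ is $\mathrm{Hom}(C,H)$ with differential $\delta=\partial+[e,-]$. Let $\mathfrak h_\Bbbk$ be the subcomplex of maps preserving $W$ and $L$. Let $\mathfrak h_W$ be its analogue over $\mathbb C$, and let $\mathfrak h_F\subset\mathfrak h_W$ consist of the maps that also preserve $F$. For an ordinary diagram the condition on $L$ is empty.

Then $\mathcal PH_{\mathrm{DB}}(H)$ is the cohomology of
$$\mathrm{Cone}=\mathfrak h_\Bbbk\oplus\mathfrak h_F\oplus\mathfrak h_W[-1],\qquad \delta(x,y,z)=(\delta x,\ \delta y,\ x-y-\delta z).$$
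In bidegree $(n,m)$, the maps $x,y$ have arity $n$ and degree $n+m$, while $z$ has arity $n-1$ and degree $n+m-1$. Equivalently, all three are multilinear operations on $H$ of degree $m$.

## 3. Proof of Theorem A

### Step 1. Solving a Maurer–Cartan equation

Let $\mathfrak g=\prod_{n\ge1}\mathfrak g_n$ be a dg Lie algebra with $[\mathfrak g_m,\mathfrak g_n]\subset\mathfrak g_{m+n}$. Call $n$ the *order*. Suppose the differential is $D=d+\partial$, where $d$ preserves order and $\partial$ raises it by one.

Put $E=H(\mathfrak g,d)$, and write $\bar x\in E$ for the class of a $d$-cycle $x$. Fix $e\in E$ of degree $1$ and order $1$ with $\partial e+\frac12[e,e]=0$. Then $\delta=\partial+[e,-]$ is a differential on $E$ that raises order by one.

For $\tau$ of degree $1$, let $R(\tau)=D\tau+\frac12[\tau,\tau]$, with component $R_n(\tau)$ in order $n$. For $c$ of degree $1$ we have
$$DR(\tau)+[\tau,R(\tau)]=0,\tag{1}$$
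$$R(\tau+c)=R(\tau)+Dc+[\tau,c]+\tfrac12[c,c].\tag{2}$$
Equation (1) is the Bianchi identity. For $n\ge3$, call $\tau$ an *$n$-approximation* if $R_m(\tau)=0$ for all $m<n$ and $\bar\tau_1=e$.

**Lemma 1.** *A $3$-approximation exists. If $\tau$ is an $n$-approximation, then $\overline{R_n(\tau)}$ is defined and is a $\delta$-cycle. If its class $\theta_n(\tau)\in H(E,\delta)$ vanishes, there is an $(n+1)$-approximation that agrees with $\tau$ in orders $\le n-2$.*

*Proof.* Choose a $d$-cycle $\tau_1$ representing $e$. The equation for $e$ says that $\partial\tau_1+\frac12[\tau_1,\tau_1]=-d\tau_2$ for some $\tau_2$. Then $\tau_1+\tau_2$ is a $3$-approximation.

For an $n$-approximation, the components of (1) in orders $n$ and $n+1$ are
$$dR_n=0,\qquad dR_{n+1}+\partial R_n+[\tau_1,R_n]=0 .$$
So $\bar R_n$ is defined and $\delta\bar R_n=0$.

If $\theta_n(\tau)=0$, then $R_n=\partial a+[\tau_1,a]+da'$ for some $d$-cycle $a\in\mathfrak g_{n-1}$ and some $a'\in\mathfrak g_n$, both of degree $1$. By (2), $\tau-a-a'$ is an $(n+1)$-approximation, because the quadratic term has order at least $2n-2>n$. ∎

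If all the successive classes vanish, the approximations stabilise in each order. Their limit satisfies $R(\tau)=0$ and $\bar\tau_1=e$.

### Step 2. Filtered maps and cohomology

For a vertex $i$, let $\mathfrak a_i(A)\subset\mathrm{Hom}(C,A_i)$ be the dg Lie algebra of maps preserving $L$ and $W$, and also $F$ if $i=s$. Maps to a complex vector space are always extended $\mathbb C$-linearly. For an arrow $u:i\to j$, let $\mathfrak a_u(A)\subset\mathrm{Hom}(C,A_j)$ consist of the maps preserving $L$ and $W$.

**Lemma 2.** *For every vertex or arrow $v$, the natural map $H(\mathfrak a_v(A),d)\to\mathfrak a_v(H)$ is an isomorphism.*

*Proof.* We first show that
$$H(L_lW_wA_i)=L_lW_wH(A_i),\qquad H(L_lW_wF^pA_s)=L_lW_wF^pH(A_s).\tag{3}$$
Put $X=L_lA_s$. By (H2) and exhaustiveness, $H(W_wF^pX)$ and $H(W_wX)$ inject into $H(X)$. The second has image $W_wH(X)$ by definition.

The first has image $W_wH(X)\cap F^pH(X)$. Indeed, represent a class in this intersection by a cycle $x\in W_mF^pX$ and by a cycle $y\in W_wX$. If $m>w$, then $x-y\in d(W_mX)$, so $x$ is a boundary in $\mathrm{Gr}^W_mX$. By (H2) there is $z\in W_mF^pX$ with $x-dz\in W_{m-1}F^pX$. Repeat until $m=w$.

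The statement for $W$ passes to the other vertices, since by (H1) the comparison maps are quasi-isomorphisms on each $L_lW_w$ and each $L_l$. The inclusions $H(L_lA)\subset H(L_{l+1}A)$ are strict, being morphisms of mixed Hodge structures. This proves (3).

Next, $H$ has a bigrading that splits $L$ and $W$: split $W$ on $L_1H$, extend the splitting to $L_2H$, and so on. Likewise $H_{\mathbb C}$ has a trigrading that splits $L,W,F$: choose complements to $I^{p,q}(L_{l-1}H)$ in $I^{p,q}(L_lH)$. These gradings pass to each $C_n$. Hence
$$(\mathfrak a_s(A),d)=\prod_{n,l,w,p}\mathrm{Hom}_{\mathbb C}\big((C_n\otimes\mathbb C)^{l,w,p},\,L_lW_wF^pA_s\big),$$
and similarly, without $F$, for the other $v$. Products and $\mathrm{Hom}$ are exact on vector spaces, so (3) gives the result. ∎

### Step 3. The Lie algebra of a diagram

Place vertex $i$ at the point $t=i$ of the interval $[0,s]$. Let $\mathfrak g(A)$ be the dg Lie algebra over $\Bbbk$ of families
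$$x_i\in\mathfrak a_i(A),\qquad\omega_u\in\Lambda\otimes\mathfrak a_u(A),$$
such that, for each arrow $u:i\to j$,
$$\omega_u|_{t=i}=\varphi_ux_i,\qquad \omega_u|_{t=j}=x_j .$$
The tensor product with $\Lambda$ is taken separately in each arity.

Define the order to be arity plus degree in $dt$. Let $d$ be induced by the differentials of the $A_i$. Let $\partial$ be the sum of the operator $\partial$ of (B1) and the de Rham differential $d_\Lambda$. Both summands raise order by one, so $\mathfrak g(A)$ is as in Step 1.

Subtract from each $\omega_u$ the linear interpolation of its two end values. This identifies the complex $(\mathfrak g(A),d)$ with
$$\prod_i\mathfrak a_i(A)\times\prod_u\Lambda_u\otimes\mathfrak a_u(A),$$
where $\Lambda_u\subset\Lambda$ is the common kernel of the two evaluations. So, by Lemma 2, taking classes componentwise gives
$$E=H(\mathfrak g(A),d)=\mathfrak g(H),$$
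compatibly with $\partial$ and brackets. We take $e\in E$ to be the constant family given by the projection $C\to H$.

An element of $E$ is a piecewise polynomial form $\alpha+dt\,\beta$ on $[0,s]$ with values in $\mathfrak h_W$, where $\alpha$ is continuous, $\alpha(0)\in\mathfrak h_\Bbbk$ and $\alpha(s)\in\mathfrak h_F$. The differential is
$$\delta(\alpha+dt\,\beta)=\delta\alpha+dt\,(\alpha'-\delta\beta).$$
By the fundamental theorem of calculus,
$$I:(E,\delta)\to\mathrm{Cone},\qquad I(\alpha+dt\,\beta)=\Big(\alpha(0),\ \alpha(s),\ -\int_0^s\beta\Big)$$
is a chain map. It is surjective, as one sees by taking $\alpha$ linear and $\beta$ constant. Its kernel is contracted by $\alpha+dt\,\beta\mapsto\int_0^t\beta$. So $I$ is a quasi-isomorphism.

The map $I$ sends order $n$ and degree $2$ to bidegree $(n,2-n)$. Lemma 1 therefore gives successively defined classes
$$\theta_n=\big[I\,\overline{R_n(\tau)}\big]\in\mathcal PH^{n,2-n}_{\mathrm{DB}}(H),\qquad n\ge3 .$$
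If they all vanish, $\mathfrak g(A)$ has a Maurer–Cartan element $\tau$ with $\bar\tau_1=e$.

### Step 4. A Maurer–Cartan element gives formality

Regard $M$ as a constant diagram, with $M_0=M$ and $M_i=M_{\mathbb C}$ for $i>0$. By (B2),
$$L_lM=\bigoplus_{n\le l}K(n)\otimes_{S_n}L_l(H^{\otimes n})$$
is a complex of mixed Hodge structures of finite type. Filtering by $n$ shows that the inclusion $L_lH\subset L_lM$ of the summand $n=1$ is a quasi-isomorphism. This inclusion is a section of $\varepsilon$. So $M$ is a strict $\mathbb N$-filtered diagram and $\varepsilon:M\to H$ is a quasi-isomorphism.

By (B1), the components of $\tau$ give algebra maps
$$f_i:M_i\to A_i,\qquad h_u:M_{\mathbb C}\to\Lambda\otimes A_j\quad(u:i\to j).$$
They preserve $L$ and $W$, and $f_s$ preserves $F$, because this holds on generators. After an affine change of $t$ on each edge,
$$h_u|_{t=0}=f_j,\qquad h_u|_{t=1}=\varphi_uf_i .$$
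Since $\bar\tau_1=e$, the restriction of $f_i$ to $L_lH$ induces the identity in cohomology. So each $L_lf_i$ is a quasi-isomorphism.

Define a diagram $N$ by
$$N_i=M_i\quad(i\text{ even}),\qquad N_j=\{(y,\gamma)\in M_j\times(\Lambda\otimes A_j):\gamma(0)=f_j(y)\}\quad(j\text{ odd}),$$
with the induced filtrations and with comparison maps $y\mapsto(y,h_u(y))$. Let $p:N\to M$ be the projection. Define $q:N\to A$ by $q_i=f_i$ at even vertices and $q_j(y,\gamma)=\gamma(1)$ at odd vertices. Both $p$ and $q$ commute strictly with the comparison maps.

For odd $j$, the section $y\mapsto(y,f_j(y))$ gives a decomposition of complexes, compatible with all filtrations,
$$N_j=M_j\oplus\big(\ker(\mathrm{ev}_0:\Lambda\to\Bbbk)\otimes A_j\big).$$
The second summand is contracted by $\int_0^t$, which preserves all filtrations. Hence $N$ inherits (H1) from $M$ and $A$, and all the other conditions on a diagram from $M$. The decomposition also shows that $p$ is a quasi-isomorphism. So is $q$, since it restricts to $f_i$ on the summand $M_i$ at every vertex. We obtain
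$$H\xleftarrow{\ \varepsilon p\ }N\xrightarrow{\ q\ }A,$$
and $A$ is formal. This proves Theorem A. ∎

## 4. Proof of Theorem B

We use two ways of changing an $n$-approximation $\tau\in\mathfrak g(A)$. Each produces an $n$-approximation with the same $R_n$, and changes $\tau$ only in orders $\ge r$.

**Move 1: subtract any $d$-boundary from $\tau_r$, for $r\ge1$.** For $c\in\mathfrak g_r$ of degree $0$, apply the usual gauge transformation
$$c\cdot\tau=\exp(\mathrm{ad}\,c)\,\tau-\frac{\exp(\mathrm{ad}\,c)-1}{\mathrm{ad}\,c}\,Dc .$$
Then $R(c\cdot\tau)=\exp(\mathrm{ad}\,c)R(\tau)$, and $c\cdot\tau\equiv\tau-dc$ modulo orders $>r$.

**Move 2: add to $\tau_r$ some representative of a given $\delta$-cycle $a\in E$ of degree $1$ and order $r\ge2$.** Since $C$ is cofree, each edge component of $a\in\mathfrak g(H)$ equals $e\circ\xi$ for a unique $\Lambda$-linear coderivation $\xi$ of $\Lambda\otimes C_{\mathbb C}$ of degree $0$. The same holds at the vertices, without $\Lambda$. These coderivations preserve the same filtrations as the components of $a$. By uniqueness, they match at the ends of the edges.

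Thus $Tf=f\circ\xi$ defines a derivation of the bracket on both $\mathfrak g(A)$ and $\mathfrak g(H)$. It commutes with $d$, raises order by $r-1$, and satisfies $Te=a$. Put $B=d_\Lambda+b$ on the edges and $B=b$ at the vertices. Then
$$\partial Tf-T\partial f=(-1)^{|f|}f\circ[B,\xi].$$
For $f=e$, the left side is
$$\partial a+T\big(\tfrac12[e,e]\big)=\partial a+[e,a]=0 .$$
So the $\Lambda$-linear coderivation $[B,\xi]$ has zero projection to the cogenerators, and therefore vanishes. Hence $T$ commutes with $\partial$, and $\exp T$ is an automorphism of the dg Lie algebra $\mathfrak g(A)$.

It follows that $R((\exp T)\tau)=(\exp T)R(\tau)$. Also $(\exp T)\tau\equiv\tau+T\tau_1$ modulo orders $>r$, and $\overline{T\tau_1}=a$, as required.

**Independence of choices.** Let $\tau,\tau'$ be $n$-approximations that agree in orders $<r$, where $1\le r\le n-1$. By (2), $z=\tau'_r-\tau_r$ is a $d$-cycle.

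If $r=1$, then $\bar z=0$, and Move 1 makes the two agree in order $1$. If $r\ge2$, the component of (2) in order $r+1$ is
$$R_{r+1}(\tau')-R_{r+1}(\tau)=d(\tau'_{r+1}-\tau_{r+1})+\partial z+[\tau_1,z].\tag{4}$$
For $r<n-1$ the left side is zero, so $\delta\bar z=0$. Move 2 followed by Move 1 then makes the two agree in order $r$.

By induction we reach $r=n-1$ without changing $R_n(\tau)$. Now (4) says that
$$\overline{R_n(\tau')}-\overline{R_n(\tau)}=\delta\bar z,$$
so $\theta_n(\tau)=\theta_n(\tau')$.

**Invariance.** A quasi-isomorphism $A\to A'$ identifies the two cohomology algebras with all their filtrations, since bijective morphisms of mixed Hodge structures are isomorphisms. It induces a map $\mathfrak g(A)\to\mathfrak g(A')$ that is the identity on $E$. This map sends $n$-approximations to $n$-approximations with the same class. By induction on $n$ and independence of choices, $\theta_n(A)$ is defined exactly when $\theta_n(A')$ is, and the two agree.

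For the diagram $H$, the element $e$ is itself Maurer–Cartan, so all its classes vanish. Hence they vanish for every formal diagram. Together with Theorem A, this proves Theorem B. ∎

## 5. Comparison with the original classes

This section is not used above. In [M1] one takes $s=1$ and a minimal model of $A$. It consists of codifferentials $b+m^0_n+\cdots$ on $C$ and $b+m^1_n+\cdots$ on $C_{\mathbb C}$, and a comparison isotopy $\Phi=\mathrm{id}+\phi_{n-1}+\cdots$. The obstruction is the class of $(m^0_n,m^1_n,\phi_{n-1})$.

The map from this model to $A$ consists of twisting morphisms $x_0,x_1$ for these codifferentials, which we take to induce the identity on $H$, and a gauge equivalence. The gauge equivalence gives a polynomial homotopy $h$ from $\varphi_{01}x_0$ to $x_1\Phi$. Put
$$\omega=h-t\,(x_1\Phi-x_1).$$
Then $\tau=(x_0,x_1,\omega)$ lies in $\mathfrak g(A)$.

Our curvature is computed with $b$ alone, so $R(x_i)=-x_i\circ(m_n^i+\cdots)$ and $R(h)=-h\circ(m_n^0+\cdots)$. The difference $x_1\Phi-x_1$ begins in arity $n-1$, with a $d$-cycle of class $e\phi_{n-1}$. By (2), $\tau$ is an $n$-approximation and the $dt$-component of $\overline{R_n(\tau)}$ is $-dt\,e\phi_{n-1}$. Therefore
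$$I\,\overline{R_n(\tau)}=(-e\,m_n^0,\ -e\,m_n^1,\ e\,\phi_{n-1}).$$
This is the cocycle of [M1], up to the sign conventions that identify coderivations with cochains. So Theorem B applies to the original classes as well.
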